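# Weak type (1,1) for singular integrals on quantum Euclidean spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** González-Pérez, Junge and Parcet proved that Calderón–Zygmund operators with nonconvolution kernels on a quantum Euclidean space are completely bounded on $L_p$ for $1<p<\infty$. We prove that these operators are of weak type $(1,1)$, uniformly in the deformation and in matrix amplifications. Only two of their six kernel conditions are needed. The result follows from a semigroup criterion with an absolute constant, which also covers Hölder kernels, quantum tori and pseudodifferential operators.

## 1. Introduction

### Notation

Write $e(t)=e^{2\pi it}$ and let $\Theta$ be a real antisymmetric $n\times n$ matrix. The quantum Euclidean space $\mathcal R_\Theta$ is the von Neumann algebra generated by the unitaries $\lambda(\xi)$, $\xi\in\mathbb R^n$, of [GJP]. They satisfy
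$$\lambda(\xi)\lambda(\zeta)=e(\xi\cdot\Theta\zeta)\,\lambda(\zeta)\lambda(\xi).$$
The Schwartz class $\mathcal S$ consists of the elements $f=\int\hat f(\xi)\lambda(\xi)\,d\xi$ with $\hat f$ a Schwartz function. The trace is $\tau(f)=\hat f(0)$, and $\|f\|_2=\|\hat f\|_2$. The group $\mathbb G=\mathbb R^n$ acts by $\sigma_s\lambda(\xi)=e(s\cdot\xi)\lambda(\xi)$, with generators $\partial_j$. The quantum torus $\mathcal A_\Theta$ is defined in the same way, with $\xi\in\mathbb Z^n$ and $\mathbb G=\mathbb T^n$.

Let $M$ be a von Neumann algebra with a normal faithful semifinite trace $\tau$, and let $T$ be bounded on $H=L_2(M)$. Its Hilbert adjoint is $T^*$, and its transpose is given by $\tau(fT^{\mathsf t}g)=\tau(gTf)$. Put $T^\dagger f=T(f^*)^*$, so that $(T^\dagger)^{\mathsf t}=T^*$. A map is *hermitian* if it commutes with $f\mapsto f^*$. Set
$$\mathsf n(s;y)=\tau\big(1_{(s,\infty)}(|y|)\big),\qquad \|y\|_{1,\infty}=\sup_{s>0}s\,\mathsf n(s;y).$$
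Let $\mathsf W(T)$ be the least constant such that
$$\|(\mathrm{id}\otimes T)f\|_{1,\infty}\le \mathsf W(T)\|f\|_1\qquad\text{for all } m\ge1,\ f\in (L_1\cap L_2)(\mathbb M_m\otimes M).$$

For $M=\mathcal R_\Theta$, let $\bullet$ be the product of $\mathcal R_\Theta\bar\otimes\mathcal R_\Theta^{\rm op}$ and let $\mathcal S_2$ be the Schwartz class of this algebra. The kernel of $T$ is the distribution $k\in\mathcal S_2'$ with $\langle k,g\otimes f\rangle=\tau(gTf)$. The normal $*$-homomorphism $\pi$ on $L_\infty(\mathbb R^n)$ sending $e(\xi\cdot s)$ to $\lambda(\xi)\otimes\lambda(\xi)^*$ defines the distance to the diagonal, $\mathrm d=\pi(|s|)$.

Put $k_j=(\mathrm{id}\otimes\partial_j)k$. The gradient condition of [GJP] in the second variable, with exponent $\rho$, gives
$$\big\|\mathrm d^{\rho}\bullet k_j\bullet \mathrm d^{\,n+1-\rho}\big\|\le A_2,\qquad 1\le j\le n.$$
We use it only in the following tested form, away from the diagonal:
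$$|\langle k_j,z\bullet z'\rangle|\le A_2\,\|\mathrm d^{\,\rho-n-1}\bullet z\|_2\,\|z'\bullet\mathrm d^{-\rho}\|_2. \tag{$K_\rho$}$$
This is required for $z,z'\in\mathcal S_2$ such that both norms are finite and, for some $r>0$, either $1_{[0,r)}(\mathrm d)\bullet z=0$ or $z'\bullet1_{[0,r)}(\mathrm d)=0$. For $\Theta=0$ it says that $|\partial_{y_j}k(x,y)|\le A_2|x-y|^{-n-1}$ for $x\ne y$.

### Previous results

Theorem A of [GJP] states that an $L_2$-bounded $T$ is completely bounded on $L_p(\mathcal R_\Theta)$, $1<p<\infty$, if the gradient conditions hold in both variables for $\rho=0,\frac{n+1}2,n+1$. Theorem 2.18 there allows any three exponents $\alpha<\frac n2<\beta<\frac n2+1<\gamma$. The endpoint estimates obtained are $H_1\to L_1$ and $L_\infty\to\mathrm{BMO}$. Junge, Mei, Parcet and Xia [JMPX] later obtained the BMO estimate under Hörmander-type smoothness.

Weak type $(1,1)$ is known in three neighbouring situations.

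* For scalar kernels acting on operator-valued functions, it is due to Parcet [P], and to Cadilhac, Conde-Alonso and Parcet [CCP] under an $L_2$-Hörmander condition.
* For convolution kernels, Hong, Wang, Wang and Xu [HWWX] reached the $L_1$-Hörmander condition, and Lai [L] treated rough kernels. Convolution results transfer to Fourier multipliers on $\mathcal R_\Theta$ and $\mathcal A_\Theta$.
* For Hörmander–Mikhlin Schur multipliers, it is due to Tian [T].

A nonconvolution operator on $\mathcal R_\Theta$ transfers to an operator whose kernel does not commute with the function it acts on, and these results do not cover it. To my knowledge, weak type $(1,1)$ under the hypotheses of [GJP, Theorem A] was not known for any $\Theta\neq0$.

### New results

**Theorem 1.** *Suppose that $T$ has norm at most $A_1$ on $L_2(\mathcal R_\Theta)$, and that $(K_\alpha)$ and $(K_\gamma)$ hold for some $\alpha<\frac n2$ and $\gamma>\frac n2+1$. Then*
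$$\mathsf W(T)\le C(n,\alpha,\gamma)\,(A_1+A_2).$$
*In particular, every operator covered by Theorem A or Theorem 2.18 of* [GJP] *is of weak type $(1,1)$, with a constant independent of $\Theta$.*

Neither smoothness in the first variable nor the middle exponent is needed. Interpolation gives a completely bounded norm $O(1/(p-1))$ on $L_p$ for $1<p\le2$. Applying this to $T$ and to $T^{\mathsf t}$, whose kernel is the flip of $k$, recovers Theorem A of [GJP].

Theorem 1 is a special case of a more general criterion. Fix $0<\varepsilon\le1$ and let $P_t$ be the Fourier multiplier $e^{-t|\xi|^\varepsilon}$. For a row $\mathbf g=(g_1,\dots,g_l)$, put $|\mathbf g|^2=[g_i^*g_j]_{i,j}$. Maps act entrywise, and
$$\operatorname{Var}_t(\mathbf g)=P_t|\mathbf g|^2-|P_t\mathbf g|^2 .$$
We consider two conditions on an operator $S\in B(H)$. The first is
$$\operatorname{Var}_t(S\mathbf g)\le A^2\,P_t|\mathbf g|^2\quad\text{for all } t>0\text{ and all rows }\mathbf g\text{ in }L_2. \tag{V}$$

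For the second, let $J:H\otimes H\to L_2(\mathbb G;H)$ be the unitary $J(g\otimes\eta)(s)=\sigma_s(g)\eta$ (see Section 5). Put $\tilde S=J(S\otimes1)J^*$, and let $|s|$ be the distance from $s$ to $0$ in $\mathbb G$. The condition is that, for every $R>0$ and every $G$ supported in $\{R\le|s|\le2R\}$, there is $\omega\in H$ with
$$\|\tilde SG(v)-\omega\|_H\le A\,(|v|/R)^\delta R^{-n/2}\|G\|_2\quad\text{for a.e. }|v|\le R/2. \tag{$C_\delta$}$$
This is a Hölder condition on the kernel, averaged in $L_2$ over annuli.

**Theorem 2.** *Let $M$ be $\mathcal R_\Theta$ or $\mathcal A_\Theta$, and let $T$ have norm at most $A$ on $L_2(M)$.*

(a) *If $T^{\mathsf t}$ and $T^*$ satisfy* (V), *then $\mathsf W(T)\le CA$, where $C$ is an absolute constant, independent of $n$, $\Theta$ and $\varepsilon$.*

(b) *If $T^{\mathsf t}$ and $T^*$ satisfy $(C_\delta)$ for some $0<\delta\le1$, then $\mathsf W(T)\le C(n,\delta)A$.*

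For a symbol $a:\mathbb R^n\to M$, let $\Psi_af=\int a(\xi)\hat f(\xi)\lambda(\xi)\,d\xi$. On $\mathcal A_\Theta$ the integral is a sum over $\mathbb Z^n$. Put $b(\xi)=\sigma_{\Theta\xi}(a(\xi))$, so that $a(\xi)\lambda(\xi)=\lambda(\xi)b(\xi)$.

**Theorem 3.** *Let $M$ be $\mathcal R_\Theta$ or $\mathcal A_\Theta$. Suppose that $\Psi_a$ has norm at most $A_1$ on $L_2(M)$, and that $a,b$ are of class $C^{n+1}$ with*
$$\|\partial_\xi^\nu a(\xi)\|+\|\partial_\xi^\nu b(\xi)\|\le A_2(1+|\xi|)^{-|\nu|},\qquad|\nu|\le n+1.$$
*Then $\mathsf W(\Psi_a)\le C(n)(A_1+A_2)$.*

In the notation of [GJP], $\partial^\nu_\xi b=\sigma_{\Theta\xi}\big((2\partial_\xi-\partial_{\Theta,\xi})^\nu a\big)$. So Theorem 3 applies to every $L_2$-bounded operator with symbol in their class $\Sigma^0_{1,1}(\mathcal R_\Theta)$. It therefore gives the weak endpoint of [GJP, Theorem B(iii)].

The condition on $b$ cannot be dropped. Recall that $S^0_{1,0}(\mathcal R_\Theta)$ is defined by the bounds $\|\partial^\mu\partial_\xi^\nu a(\xi)\|\le C_{\mu\nu}(1+|\xi|)^{-|\nu|}$ for all $\mu,\nu$.

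**Proposition 4.** *Let $\Theta\ne0$ and $1<p<\infty$, $p\neq2$. There is $a\in S^0_{1,0}(\mathcal R_\Theta)$ such that $\Psi_a$ is unbounded on $L_p$. Consequently, weak type $(1,1)$ fails for this class.*

### Method

For hermitian $T$, suitably regularized, we construct a Markov operator $\Phi$, depending on $T$, such that
$$-C\Phi_*u\le T(u-\Phi_*u)\le C\Phi_*u\qquad(u\ge0).$$
We then solve an obstacle problem for $\Phi$. This replaces the Calderón–Zygmund decomposition.

The idea of proving weak type through an obstacle problem is due to Ouyang, Spector and Stockdale [OSS], who treated the Euclidean Riesz transforms. The construction of $\Phi$ uses an iteration in the style of Rubio de Francia [R] and an unbounded form of Arveson's Radon–Nikodym derivative [A]. Semigroup variances and the monotonicity of $P_t/t$ are tools from the BMO theory of Junge and Mei [JM].

## 2. Maps dominated by a Markov semigroup

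In Sections 2–4, $(M,\tau)$ is any semifinite algebra acting on $H=L_2(M)$. The family $(P_t)_{t\ge0}$ is a semigroup of normal, unital, completely positive (cp), $\tau$-symmetric maps, strongly continuous on $L_2$. For maps, $B\le B'$ means that $B'-B$ is cp. We assume:

* **(P1)** $P_{t'}\le (t'/t)P_t$ for $0<t\le t'$.
* **(P2)** $\operatorname{Var}_t(P_s\mathbf g)\le P_s\operatorname{Var}_t(\mathbf g)$ for rows $\mathbf g$ in $M$.
* **(P3)** For $t>0$, $P_t:L_1\to M$ is bounded. Hence so are $P_t:L_1\to L_2$ and $P_t:L_2\to M$.
* **(P4)** There are $0\le c_N\le1$ in $M$, tending weak$^*$ to $1$, with the following properties. For each $t>0$, the map $y\mapsto c_NP_t(y)$ is compact on $L_1$, and $\|P_tc_N-c_N\|+\|\operatorname{Var}_t(c_N)\|\to0$ as $N\to\infty$.

Our goal is the following theorem.

**Theorem 5.** *Assume* (P1)–(P4). *Suppose that $\|T\|_{2\to2}\le A$, that $T^{\mathsf t}$ and $T^*$ satisfy* (V), *and that $\|TP_t\|_{1\to2}\to0$ as $t\to\infty$. Then $\|Tf\|_{1,\infty}\le CA\|f\|_1$ for $f\in L_1\cap L_2$, with $C$ absolute.*

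Let $\mathcal D=M\cap L_2$. For a linear map $B:\mathcal D\to M$, let $\|B\|_t$ be the least $C$ such that
$$|B\mathbf g|^2\le C^2P_t|\mathbf g|^2\quad\text{for all rows }\mathbf g\text{ in }\mathcal D.\tag{1}$$
Let $\mathcal B_t$ be the space of maps with $\|B\|_t<\infty$.

Write the minimal Stinespring dilation of $P_t$ as $P_t(g)=V^*gV$. Here $M$ acts normally on a Hilbert space $\mathcal H$, the map $V:H\to\mathcal H$ is an isometry, and $\mathcal E=\operatorname{span}MVH$ is dense. The commutant $M'$ acts on $\mathcal H$ by $y(gV\eta)=gVy\eta$, and this action commutes with that of $M$.

By normality, $\operatorname{span}\mathcal DVH$ is also dense. Hence (1) says exactly that $gV\eta\mapsto B(g)\eta$ extends to an operator $W^*:\mathcal H\to H$ of norm at most $C$. Thus
$$B(g)=W^*gV,\qquad \|W\|=\|B\|_t,\qquad yW=Wy\quad(y\in M').\tag{2}$$
Conversely, every bounded $W$ intertwining the two actions of $M'$ defines an element of $\mathcal B_t$. In particular, $\mathcal B_t$ is a Banach space.

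We always extend $B$ to $M$ by (2). The extension is normal, satisfies (1) on $M$, and has norm at most $\|B\|_t$. It is hermitian if $B$ is.

**Lemma 6.** *Let $B\in\mathcal B_t$.*

(a) *$\|BP_s\|_t\le(1+s/t)^{1/2}\|B\|_t$ for $s\geq 0$. Also $\|P_s\|_t\le(s/t)^{1/2}$ for $s\ge t$.*

(b) *If $B(1)=0$, then $|B\mathbf g|^2\le\|B\|_t^2\operatorname{Var}_t(\mathbf g)$ for rows $\mathbf g$ in $M$.*

(c) *$BP_{63t}\in\mathcal B_{64t}$, and $\|BP_{63t}-B(1)P_{64t}\|_{64t}\le\frac18\|B\|_t$.*

(d) *If $B(1)=0$, $0<s\le t$, and $S$ satisfies* (V) *with $A=1$, then $\|BP_sS\|_t\le\sqrt2\|B\|_t$.*

*Proof.* (a) The Kadison–Schwarz inequality gives $\|P_t\|_t\le1$ and $|BP_s\mathbf g|^2\le\|B\|_t^2P_{t+s}|\mathbf g|^2$. Now use (P1). The second inequality also proves the first claim in (c).

(b) Since $W^*V=0$, we have $W^*=W^*(1-VV^*)$. For $x=\sum g_iV\eta_i$,
$$\|(1-VV^*)x\|^2=\langle \operatorname{Var}_t(\mathbf g)\eta,\eta\rangle .$$

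(c) The map $B^\circ=B-B(1)P_t$ corresponds to $(1-VV^*)W$. So $B^\circ(1)=0$ and $\|B^\circ\|_t\le\|B\|_t$. By telescoping and (P2),
$$P_{64t}|\mathbf g|^2\ge\operatorname{Var}_{64t}(\mathbf g)=\sum_{i=0}^{63}P_{(63-i)t}\operatorname{Var}_t(P_{it}\mathbf g)\ge64\operatorname{Var}_t(P_{63t}\mathbf g).$$
Apply (b) to $B^\circ$ and the row $P_{63t}\mathbf g$.

(d) By Kadison–Schwarz, (V) and (P1),
$$\operatorname{Var}_t(P_sS\mathbf g)\le\operatorname{Var}_{t+s}(S\mathbf g)\le P_{t+s}|\mathbf g|^2\le2P_t|\mathbf g|^2.$$
The row $P_sS\mathbf g$ lies in $M$ by (P3), so (b) applies. ∎

The next lemma provides positive majorants inside the same class.

**Lemma 7.** *Let $B\in\mathcal B_t$.*

(a) *If $B$ is hermitian, there is a cp map $[B]\in\mathcal B_t$ with $\pm B\le[B]$ and $\|[B]\|_t=\|B\|_t$.*

(b) *If $B$ is cp, $\beta>0$ and $\|B(1)\|\le\beta/2$, there is a cp map $E\in\mathcal B_t$ with*
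$$B\le\beta P_t+E,\qquad \|E\|_t\le2\|B-B(1)P_t\|_t .$$

*Proof.* Since $B$ is hermitian, $W^*gV=V^*gW$ for all $g\in M$. Hence
$$\langle gW\eta,hV\omega\rangle=\langle gV\eta,hW\omega\rangle\qquad(g,h\in M,\ \eta,\omega\in H).$$
So $D_0(\sum g_iV\eta_i)=\sum g_iW\eta_i$ is a well-defined symmetric operator on $\mathcal E$. It commutes with the unitaries of $M$ and of $M'$. For $x=\sum g_iV\eta_i$,
$$\sum_{i,j}\langle B(g_i^*g_j)\eta_j,\eta_i\rangle=\langle D_0x,x\rangle.\tag{3}$$

Conversely, let $X\ge0$ be self-adjoint and commute with these unitaries, and suppose that $XV$ is everywhere defined and bounded. Then $\mathcal E\subset\operatorname{dom}X$, and $B_X(g)=(XV)^*gV$ belongs to $\mathcal B_t$, with norm $\|XV\|$. Identity (3) holds for $B_X$ and $X$. Thus $B_X$ is cp, and inequalities between quadratic forms on $\mathcal E$ give inequalities between the corresponding maps.

(a) Let $D$ be the closure of $D_0$. Put $X=(D^*D)^{1/2}$ and $[B]=B_X$. Then $\|XV\|=\|DV\|=\|W\|$.

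For $q=1_{[0,N]}(X)$, the operator $qDq$ is bounded and self-adjoint, and $(qDq)^2\le(Xq)^2$. Operator monotonicity of the square root gives $\pm qDq\le Xq$. If $x\in\operatorname{dom}D$, then $qx\to x$ in the graph norm as $N\to\infty$. Hence $|\langle Dx,x\rangle|\le\langle Xx,x\rangle$.

(b) Now $D_0\ge0$ by (3). Its Friedrichs extension $D$ commutes with the same unitaries. Put $q=1_{(\beta,\infty)}(D)$ and $E=B_{Dq}$. Since $D\le\beta+Dq$, we have $B\le\beta P_t+E$.

Moreover $DqV=qW$, so $\beta\|qV\|\le\|qW\|$. From $W=VB(1)+(1-VV^*)W$ we get
$$\|qW\|\le\tfrac12\|qW\|+\|(1-VV^*)W\|.$$
This is the required bound for $\|E\|_t=\|qW\|$. ∎

## 3. A Markov operator adapted to the singular integral

**Proposition 8.** *Let $S$ be hermitian and satisfy* (V) *with $A=1$. Fix $t_0>0$ and write $P=P_{t_0}$. There are a normal unital cp map $\Lambda$ on $M$ and numbers $s_l\to\infty$ such that, for all $0\le g\in\mathcal D$,*
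$$\pm(P-\Lambda P^2)PSg\le500\,\Lambda g,\tag{4}$$
$$\pm(P-P_{s_l})PSg\le500\cdot2^l\,\Lambda g.\tag{5}$$
*Moreover, $\|\Lambda c_N-c_N\|\to0$.*

*Proof.* Put $t_j=64^jt_0$, $\beta_j=2^{-j-1}$ and $\theta=1/500$. Put $s_0=t_0$, and $s_j=t_j+2t_0$ for $j\ge1$. Define
$$H_j=(P_{s_j}-P_{s_{j+1}})PS,\qquad \Gamma_j(B)=B(\mathrm{id}-P_{63t_j})P^2\,PS\quad(B\in\mathcal B_{t_j}).$$
In both expressions, the map to the left of the final $PS$ annihilates $1$. Since $\sqrt2(\sqrt3+\sqrt{66})<15$, Lemma 6(a),(d) gives
$$\|H_j\|_{t_j}\le15,\qquad\|\Gamma_j(B)\|_{t_j}\le15\|B\|_{t_j}.$$
The map $H_j$ is hermitian, and $\Gamma_j$ preserves hermitian maps.

*Step 1: iteration at one scale.* We construct cp maps $E_j$ with $\|E_j\|_{t_j}\le2^{-j}/16$ by induction, starting from $E_0=0$. Given $E_j$, use Lemma 7(a) in $\mathcal B_{t_j}$ to define
$$B_{j,0}=E_j+\theta2^{-j}[H_j],\qquad B_{j,i+1}=\theta[\Gamma_j(B_{j,i})],\qquad B_j=\sum_{i\ge0}B_{j,i}.$$
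The map $B_j$ is cp, and
$$\|B_j\|_{t_j}\le\frac{1/16+15\theta}{1-15\theta}\,2^{-j}\le\frac{2^{-j}}8 .$$
Put $Y_j=2^{-j}[H_j]+\sum_{i\geq 0}[\Gamma_j(B_{j,i})]$. Then
$$B_j=E_j+\theta Y_j,\qquad \pm\big(2^{-j}H_j-\Gamma_j(B_j)\big)\le Y_j,\qquad \pm H_j\le2^jY_j.\tag{6}$$

*Step 2: passage to the next scale.* We have $\|B_j(1)\|\le\beta_j/2$. Apply Lemma 7(b) to $B_jP_{63t_j}\in\mathcal B_{t_{j+1}}$ and use Lemma 6(c). This gives a cp map $E_{j+1}$ with
$$B_jP_{63t_j}\le\beta_jP_{t_{j+1}}+E_{j+1},\qquad\|E_{j+1}\|_{t_{j+1}}\le\tfrac14\|B_j\|_{t_j}\le2^{-j-1}/16.\tag{7}$$
This closes the induction.

*Step 3: summation.* Put $Z_j=B_j(\mathrm{id}-P_{63t_j})$. Then $Z_j(1)=0$ and $\|Z_j\|_{t_j}\le9\|B_j\|_{t_j}$. The series
$$\Lambda=\sum_{j\ge0}\big(\beta_jP_{t_{j+1}}+Z_j\big)$$
converges in norm to a normal unital map. By (6) and (7), its $j$th term is at least $\theta Y_j+E_j-E_{j+1}$. Since $E_0=0$ and $E_j\to0$,
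$$\Lambda\ge\theta\sum_jY_j\ge0 .\tag{8}$$

Since $\sum_{i\ge j}\beta_i=2^{-j}$, we have
$$P-\sum_j\beta_jP_{s_{j+1}}=\sum_j2^{-j}(P_{s_j}-P_{s_{j+1}}).$$
Therefore, on $\mathcal D$,
$$(P-\Lambda P^2)PS=\sum_j\big(2^{-j}H_j-\Gamma_j(B_j)\big),\qquad (P-P_{s_l})PS=\sum_{j<l}H_j .$$
Now (4) and (5) follow from (6) and (8).

Finally, Lemma 6(b) gives
$$\|\Lambda c_N-c_N\|\le\sum_j\Big(\beta_j\|P_{t_{j+1}}c_N-c_N\|+\|Z_j\|_{t_j}\|\operatorname{Var}_{t_j}(c_N)\|^{1/2}\Big).$$
This tends to $0$ by (P4) and dominated convergence. ∎

## 4. The obstacle problem

Put $\Phi=\Lambda P$. Its predual $\Phi_*=P\Lambda_*$ is positive and trace-preserving on $L_1$. Also $\delta_N:=\|\Phi c_N-c_N\|\to0$.

**Lemma 9.** *For $0\le f\in L_1$ and $0<\kappa<1$, there is $0\le x\in L_1$ with*
$$x=f+\kappa\,\Phi_*\big((x-1)_+\big).$$

*Proof.* Denote the right side by $F(x)$. Put
$$L=\frac{\tau(f)}{1-\kappa},\qquad r_N=\frac{\tau(f(1-c_N))+L\delta_N}{1-\kappa},$$
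so that $r_N\to0$. Consider the nonempty closed convex set
$$\mathcal C=\{x\in L_1:\ x\ge0,\ \tau(x)\le L,\ \tau(x(1-c_N))\le r_N\text{ for all }N\}.$$

*Invariance.* Let $x\in\mathcal C$ and $y=\Phi_*((x-1)_+)$. Since $0\le(x-1)_+\le x$, we have $\tau(y)\le L$ and $\tau(y(1-c_N))\le r_N+L\delta_N$. Hence $F(x)\in\mathcal C$.

*Compactness.* By Cauchy–Schwarz,
$$\|(1-c_N)y\|_1\le L^{1/2}(r_N+L\delta_N)^{1/2},$$
which tends to $0$ uniformly in $x\in\mathcal C$. For fixed $N$, the elements $c_Ny$ lie in a compact set, by (P4). So $F(\mathcal C)$ is totally bounded.

*Continuity.* We have $(x-1)_+=h(x^{1/2})x^{1/2}$, where $h(t)=(t-t^{-1})_+$ is $2$-Lipschitz on $[0,\infty)$ and $h(0)=0$. The square root is continuous from $L_1^+$ to $L_2$, by the Powers–Størmer inequality. Lipschitz functions act as Lipschitz maps on the self-adjoint part of $L_2$. Hence $F$ is continuous.

Schauder's fixed point theorem completes the proof. ∎

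**Proof of Theorem 5.** Normalize $A=1$. The best constant in (V) is a seminorm in $S$. So the hermitian maps $(T+T^\dagger)/2$ and $(T-T^\dagger)/2i$ satisfy the hypotheses too. Split $f$ into four positive parts and rescale. It then suffices to prove, for hermitian $T$ and nonzero $0\le f\in L_1\cap L_2$, that
$$\mathsf n(503;Tf)\le6\,\tau(f).\tag{9}$$

Fix $t_0>0$ and apply Proposition 8 to $S=T^{\mathsf t}$. Put
$$T_0=PTP^2,\qquad T_1=PTP_{t_0+s_l}.$$
Both map $L_1$ to $L_2$. Choose $l$ so large that $\|T_1\|_{1\to2}\le\tau(f)^{-1/2}$. Then choose $\kappa<1$ with $500\cdot2^l(1-\kappa)\le\kappa$.

Apply (4) and (5) to $Pg$ and pair with $u$. For $0\le u\in L_1$ and $0\le g\in\mathcal D$, this gives
$$|\tau(g\,T_0(u-\Phi_*u))|\le500\,\tau(g\,\Phi_*u),\qquad|\tau(g\,(T_0-T_1)u)|\le500\cdot2^l\,\tau(g\,\Phi_*u).\tag{10}$$

Take $x$ from Lemma 9 and put
$$u=(x-1)_+,\qquad\mu=\min(x,1),\qquad q=1_{[0,1]}(x).$$
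Then $\mu+u=x=f+\kappa\Phi_*u$. Taking traces gives $\tau(\mu)+(1-\kappa)\tau(u)=\tau(f)$. Since $1-q\le\mu\le1$, it follows that
$$\tau(1-q)\le\tau(f),\qquad\|\mu\|_2^2\le\tau(f),\qquad(1-\kappa)\|u\|_1\le\tau(f).$$

From $f=\mu+\kappa(u-\Phi_*u)+(1-\kappa)u$ we obtain $T_0f=y_1+y_2$, where
$$y_1=T_0\mu+(1-\kappa)T_1u,\qquad y_2=\kappa T_0(u-\Phi_*u)+(1-\kappa)(T_0-T_1)u .$$
The choice of $l$ gives $\|y_1\|_2\le2\tau(f)^{1/2}$.

Since $\kappa\Phi_*u\le x$, estimate (10) and the choice of $\kappa$ give
$$|\tau(gy_2)|\le501\,\tau(gx)\qquad(0\le g\in\mathcal D).$$
If $g=qgq$, the right side is at most $501\tau(g)$. Take for $g$ the spectral projections of the self-adjoint element $qy_2q\in L_2$ for $(501,\infty)$ and $(-\infty,-501)$. Both must vanish, so $\|qy_2q\|\le501$.

The difference $y_2-qy_2q=(1-q)y_2+qy_2(1-q)$ has support of trace at most $2\tau(1-q)$. Hence
$$\mathsf n(502;T_0f)\le\|y_1\|_2^2+2\tau(1-q)\le6\,\tau(f).$$
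Finally, $\mathsf n(503;Tf)\le\mathsf n(502;T_0f)+\|Tf-T_0f\|_2^2$, and the last term tends to $0$ as $t_0\to0$. This proves (9). ∎

## 5. Proof of Theorem 2

Let $M$ be $\mathcal R_\Theta$ or $\mathcal A_\Theta$. For $g\in\mathcal S$,
$$J(g\otimes\eta)(s)=\int e(s\cdot\xi)\,\hat g(\xi)\lambda(\xi)\eta\,d\xi .$$
So $J$ is the composition of the Plancherel map in the first factor, pointwise multiplication by the unitaries $\lambda(\xi)$, and an inverse Fourier transform. Hence $J$ is unitary.

We have $P_t=\int_{\mathbb G}p_t(s)\sigma_s\,ds$, where $p_t$ is an isotropic $\varepsilon$-stable probability density, periodized if $\mathbb G=\mathbb T^n$. By [BG],
$$p_t(s)\asymp_{n,\varepsilon} r^{-n}(1+|s|/r)^{-n-\varepsilon},\qquad r=t^{1/\varepsilon}.\tag{11}$$
On $\mathbb T^n$, summing over $\mathbb Z^n$ shows that (11) holds for $t\le1$, and that $p_t\asymp1$ for $t\ge1$.

### Part (a)

We check (P1)–(P4).

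**(P1).** The multipliers $Q_u=e^{-u|\xi|^{2\varepsilon}}$ are cp, because $2\varepsilon\le2$. Subordination gives
$$\frac{P_t}t=\frac1{2\sqrt\pi}\int_0^\infty e^{-t^2/4u}\,u^{-3/2}Q_u\,du,$$
which decreases in $t$.

**(P2).** Use the identity
$$\operatorname{Var}_t(\mathbf g)=\tfrac12\iint p_t(v)p_t(w)\,|\sigma_v\mathbf g-\sigma_w\mathbf g|^2\,dv\,dw\tag{12}$$
and the Kadison–Schwarz inequality for $P_s$, which commutes with $\sigma$.

**(P3).** Since $|\hat f|\le\|f\|_1$, we have $\|P_tf\|\le\|f\|_1\int e^{-t|\xi|^\varepsilon}d\xi$.

**(P4).** On $\mathcal A_\Theta$ take $c_N=1$. On $\mathcal R_\Theta$ fix $g\in\mathcal S$ with $\|g\|_2=1$. Since $J$ is isometric, $\int\sigma_s(g^*g)\,ds=1$ weakly. Put
$$c_N=\int(1-|s|/N)_+\,\sigma_s(g^*g)\,ds .$$
Then $0\le c_N\uparrow1$, $c_N\in L_1$, and $\|\sigma_vc_N-c_N\|\le\min(1,|v|/N)$. The two limits in (P4) follow by dominated convergence and (12).

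For compactness, on either algebra, write
$$c_NP_ty=c_N^{1/2}\cdot c_N^{1/2}P_{t/2}(P_{t/2}y).$$
The map $P_{t/2}:L_1\to L_2$ is bounded. So is left multiplication by $c_N^{1/2}\in L_2$, from $L_2$ to $L_1$. In Fourier coordinates, the middle map $z\mapsto c_N^{1/2}P_{t/2}z$ has a kernel of modulus $|\widehat{c_N^{1/2}}(\xi-\zeta)|\,e^{-t|\zeta|^\varepsilon/2}$. It is therefore Hilbert–Schmidt on $L_2$.

**Conclusion.** Put $\Pi=0$ on $\mathcal R_\Theta$ and $\Pi f=\tau(f)1$ on $\mathcal A_\Theta$. Then
$$\|(1-\Pi)P_t\|_{1\to2}^2\le\int_{\xi\ne0}e^{-2t|\xi|^\varepsilon}d\xi\longrightarrow0\qquad(t\to\infty).$$
By (12), replacing $T$ by $T(1-\Pi)$ does not affect (V). So Theorem 5 applies to $T(1-\Pi)$.

It also applies on $\mathbb M_m\otimes M$, with the same $A$. Properties (P1)–(P4) hold there by the same arguments, and no bound from (P3) or (P4) enters the constant. Condition (V) for a row of matrices is the sum of $m$ instances of (V), one for each matrix row.

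Finally, $\mathrm{id}\otimes T\Pi$ has norm at most $A$ on $L_1$, because $\|T1\|_1\le\|T1\|_2\le A$ on $\mathcal A_\Theta$. This proves (a).

### Part (b)

Take $\varepsilon=\delta$. We show that $\|S\|\le A$ and $(C_\delta)$ imply (V) with constant $C(n,\delta)A$. Normalize $A=1$.

Let $\mathbf g$ be a row in $L_2$, let $\eta_i\in\mathcal D$, and put $G=J(\sum g_i\otimes\eta_i)$. Then
$$\langle P_t(|\mathbf g|^2)\eta,\eta\rangle=\int p_t\|G\|_H^2,\qquad\langle \operatorname{Var}_t(S\mathbf g)\eta,\eta\rangle=\min_{\omega\in H}\int p_t\|\tilde SG-\omega\|_H^2 .$$
If $\mathbb G=\mathbb T^n$ and $t\ge1$, the claim follows from $\|\tilde S\|\le1$.

Otherwise, let $\Omega_0=\{|s|<r\}$ and $\Omega_l=\{2^{l-1}r\le|s|<2^lr\}$ for $l\ge1$. Put
$$G_l=G1_{\Omega_l},\qquad a_l=2^{-l(n+\varepsilon)/2}\|G_l\|_2 .$$
By (11), $\int p_t\|G\|_H^2\asymp r^{-n}\sum a_l^2$.

Let $\omega_l$ be the vector given by $(C_\delta)$ for $G_l$, with $\omega_l=0$ if $l=0$ or $G_l=0$. Averaging $(C_\delta)$ over $|v|\le2^{l-2}r$ gives $\|\omega_l\|\lesssim(2^lr)^{-n/2}\|G_l\|_2$. So $\omega=\sum\omega_l$ converges.

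Use $(C_\delta)$ when $i\le l-2$. When $i\ge l-1$, use $\|\tilde S\|\le1$ and the bound on $\omega_l$. This gives
$$2^{-i(n+\varepsilon)/2}\|\tilde SG_l-\omega_l\|_{L_2(\Omega_i;H)}\lesssim
\begin{cases}2^{-(l-i)(\delta-\varepsilon/2)}a_l,&i\le l-2,\\ 2^{-(i-l)\varepsilon/2}a_l,&i\ge l-1.\end{cases}$$
Sum over $l$ and apply Young's inequality on $\ell_2$. We obtain $\int p_t\|\tilde SG-\omega\|_H^2\lesssim r^{-n}\sum a_l^2$. This is (V), so (b) follows from (a). ∎

## 6. Proof of Theorem 1

By Theorem 2(b), it suffices to verify $(C_1)$ for $T^{\mathsf t}$ and for $T^*=(T^\dagger)^{\mathsf t}$.

The kernel of $T^\dagger$ is $z\mapsto\overline{\langle k,z^*\rangle}$. So $(K_\rho)$ for $T$ gives $(K_{n+1-\rho})$ for $T^\dagger$. Since $n+1-\gamma<\frac n2$ and $n+1-\alpha>\frac n2+1$, the operator $T^\dagger$ satisfies hypotheses of the same form as $T$. It is therefore enough to treat $S=T^{\mathsf t}$.

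We need three facts about $J$.

1. $J$ is an isomorphism of $\mathcal S_2$ onto $\mathcal S(\mathbb R^n;\mathcal S)$. In Fourier coordinates it consists of a linear change of variables, a quadratic phase and a partial Fourier transform.
2. $J(z\bullet\pi(\psi))=\psi\,Jz$ for $\psi\in L_\infty(\mathbb R^n)$. For characters, this is the identity $\sigma_s(g\lambda(\xi))\lambda(\xi)^*\eta=e(s\cdot\xi)\sigma_s(g)\eta$. The general case follows by normality.
3. For $\psi\in C_c^\infty$ and $\eta\in\mathcal S$, the same computation gives $(1\otimes\eta)\bullet\pi(\psi)=J^{-1}(\psi\eta)\in\mathcal S_2$.

Fix $R>0$. Choose a standard smooth dyadic partition of unity $(\psi_l)_{l\ge0}$, with $\psi_0$ supported in $|s|\le2R$, and $\psi_l$ supported in $2^{l-1}R\le|s|\le2^{l+1}R$ for $l\geq1$. Taking adjoints in the three facts shows that $\sum_l\pi(\psi_l)\bullet z=z$ in $\mathcal S_2$ for every $z\in\mathcal S_2$. It also shows that
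$$\|\mathrm d^{\,\rho-n-1}\bullet\pi(\psi_l)\bullet(1\otimes\eta^*)\|_2=\big\||s|^{\rho-n-1}\psi_l\big\|_2\,\|\eta\|_2.\tag{13}$$

Let $G=Jz$ with $z\in\mathcal S_2$, and suppose that $G$ is supported in $3R/4\le|s|\le3R$. Then $\tilde SG$ is continuous. For $\eta\in\mathcal S$, put $\eta_v=\sigma_{-v}\eta$ and $z_v=(\mathrm{id}\otimes\sigma_{-v})z$. We have
$$\langle\tilde SG(v),\eta\rangle=\langle k,(1\otimes\eta_v^*)\bullet z_v\rangle,\qquad Jz_v(s)=\sigma_{-v}\big(G(s+v)\big).$$
For an elementary tensor $z=g\otimes h$, the first identity reads $\tau(\eta^*\sigma_v(Sg)h)=\tau\big(g\,T\sigma_{-v}(h\eta^*)\big)$, and the second is immediate. Both extend to $\mathcal S_2$ by continuity.

Differentiating in $v$ gives
$$\partial_{v_j}\langle\tilde SG(v),\eta\rangle=\sum_{l\ge0}\big\langle k_j,\ \big(\pi(\psi_l)\bullet(1\otimes\eta_v^*)\big)\bullet z_v\big\rangle .$$

For $|v|\le R/2$, the function $Jz_v$ is supported in $R/4\le|s|\le4R$. Hence $z_v\bullet1_{[0,R/4)}(\mathrm d)=0$ and $\|z_v\bullet\mathrm d^{-\rho}\|_2\lesssim R^{-\rho}\|G\|_2$.

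Apply $(K_\gamma)$ to the term $l=0$. This is possible because $\gamma>\frac n2+1$ makes $|s|^{\gamma-n-1}$ locally square integrable. Apply $(K_\alpha)$ to the other terms. By (13),
$$\begin{aligned}|\partial_{v_j}\langle\tilde SG(v),\eta\rangle|&\lesssim A_2\Big(R^{\gamma-\frac n2-1}R^{-\gamma}+\sum_{l\ge1}(2^lR)^{\alpha-\frac n2-1}R^{-\alpha}\Big)\|G\|_2\|\eta\|_2\\&\lesssim A_2R^{-\frac n2-1}\|G\|_2\|\eta\|_2 .\end{aligned}$$
So $\tilde SG$ is Lipschitz on $|v|\le R/2$, with constant $\lesssim A_2R^{-n/2-1}\|G\|_2$.

This bound passes to $L_2$ limits. It therefore holds for every $G\in L_2(\mathbb R^n;H)$ supported in $R\le|s|\le2R$, which proves $(C_1)$. ∎

## 7. Pseudodifferential operators

**Proof of Theorem 3.** Let $(\varphi_j)_{j\ge0}$ be a standard nonnegative inhomogeneous dyadic partition of unity. Let $T_N$ have symbol $a\sum_{j\le N}\varphi_j$. Then $\|T_N\|_{2\to2}\le A_1$, and $T_N\to\Psi_a$ strongly on $L_2$. So it suffices to bound $\mathsf W(T_N)$ uniformly in $N$.

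Let $K_j$ and $L_j$ be the inverse Fourier transforms of $a\varphi_j$ and $b\varphi_j$, periodized if $\mathbb G=\mathbb T^n$. Since $a(\xi)\lambda(\xi)=\lambda(\xi)b(\xi)$,
$$T_Nf=\sum_{j\le N}\int_{\mathbb G}K_j(s)\,\sigma_{-s}(f)\,ds=\sum_{j\le N}\int_{\mathbb G}\sigma_{-s}(f)\,L_j(s)\,ds .$$
Hence both $T_N^*$ and $T_N^{\mathsf t}$ have the form $Sg=\int\sigma_s(F(s)g)\,ds$, with $F=\sum_{j\le N}F_j$. Here $F_j=K_j^*$ for $T_N^*$, and $F_j=L_j$ for $T_N^{\mathsf t}$. It follows that
$$\tilde SG(v)=\int_{\mathbb G}\sigma_y\big(F(y-v)\big)\,G(y)\,dy .$$

Integrating by parts $n+1$ times gives
$$\|F_j(s)\|+2^{-j}\|\nabla F_j(s)\|\lesssim A_2\,2^{jn}(1+2^j|s|)^{-n-1}.$$
This bound survives periodization, because $j\ge0$. For $|y|\ge R$ and $|v|\le R/2$, we get
$$\|F(y-v)-F(y)\|\lesssim A_2\sum_{j\ge0}\frac{(2^j|v|)^{3/4}\,2^{jn}}{(1+2^jR)^{n+1}}\lesssim A_2(|v|/R)^{3/4}R^{-n}.$$
Cauchy–Schwarz in $y$ gives $(C_{3/4})$, and Theorem 2(b) applies. ∎

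**Proof of Proposition 4.** Choose $i,l$ with $c=\Theta_{il}\ne0$. Write $\lambda(te_i)=e(tQ)$ with $Q$ self-adjoint, and put $U(s)=\lambda(se_l)$. Then $U(s)^*QU(s)=Q+cs$.

Fix $N$ and let $q=1_{[0,|c|/N)}(Q)$. Its conjugates by $U(j/N)$, $j\in\mathbb Z$, are orthogonal and sum to $1$. So $q\neq0$, and there is a nonzero projection $y\le q$ of finite trace. For an integer $L\ge1$, put
$$x=\sum_{j=1}^Ny\,U(4^jL),\qquad x'=\sum_{j=1}^NU(j/N)\,y\,U(4^jL).$$
Then $xx^*=Ny$, while $x'$ is a partial isometry whose support has trace $N\tau(y)$. Hence
$$\|x\|_p=N^{1/2}\|y\|_p,\qquad\|x'\|_p=N^{1/p}\|y\|_p .$$

Replace $y$ by an element $\tilde y\in\mathcal S$ with compact Fourier support and $\|y-\tilde y\|_p\le\|y\|_p/(2N)$. Each of the two norms changes by at most $\|y\|_p/2$, uniformly in $L$. Choose $L$ so that the Fourier support of $\tilde y$ lies in $|\xi|\le L-1$.

Let $\chi$ be smooth, supported in $|\xi-e_l|\le\frac12$, and equal to $1$ on $|\xi-e_l|\le\frac14$. The symbols
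$$a^\pm(\xi)=\sum_{j=1}^NU(\pm j/N)\,\chi\big(\xi/(4^jL)\big)$$
are bounded in $S^0_{1,0}(\mathcal R_\Theta)$, uniformly in $N$ and $L$. They satisfy $\Psi_{a^+}x=x'$ and $\Psi_{a^-}x'=x$. So one of $\Psi_{a^\pm}$ has norm at least $\frac13N^{|1/p-1/2|}$ on $L_p$.

By the closed graph theorem for the Fréchet space $S^0_{1,0}(\mathcal R_\Theta)$, some $\Psi_a$ in this class is unbounded on $L_p$. Every such operator is bounded on $L_2$, by [GJP, Theorem B(i)]. Taking $p<2$, Marcinkiewicz interpolation shows that $\Psi_a$ is not of weak type $(1,1)$. ∎

## References

[A] W. Arveson, *Subalgebras of $C^*$-algebras*, Acta Math. 123 (1969).

[BG] R. M. Blumenthal, R. K. Getoor, *Some theorems on stable processes*, Trans. Amer. Math. Soc. 95 (1960).

[CCP] L. Cadilhac, J. M. Conde-Alonso, J. Parcet, *Spectral multipliers in group algebras and noncommutative Calderón–Zygmund theory*, J. Math. Pures Appl. 163 (2022).

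[GJP] A. M. González-Pérez, M. Junge, J. Parcet, *Singular integrals in quantum Euclidean spaces*, Mem. Amer. Math. Soc. 272 (2021), no. 1334; arXiv:1705.01081.

[HWWX] G. Hong, L. Wang, X. Wang, B. Xu, *Noncommutative maximal weak type (1,1) estimates for convolution operators under $L_1$-Hörmander conditions*, arXiv:2610.25761.

[JM] M. Junge, T. Mei, *BMO spaces associated with semigroups of operators*, Math. Ann. 352 (2012).

[JMPX] M. Junge, T. Mei, J. Parcet, R. Xia, *Algebraic Calderón–Zygmund theory*, Adv. Math. 376 (2021); arXiv:1907.07375.

[L] X. Lai, *Weak type (1,1) boundedness of noncommutative singular integral operators with rough kernels*, arXiv:2609.38671.

[OSS] Y. Ouyang, D. Spector, C. B. Stockdale, *A dimension-free weak-type (1,1) bound for the vector Riesz transform on $\mathbb R^n$*, arXiv:2608.18068.

[P] J. Parcet, *Pseudo-localization of singular integrals and noncommutative Calderón–Zygmund theory*, J. Funct. Anal. 256 (2009).

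[R] J. L. Rubio de Francia, *Factorization theory and $A_p$ weights*, Amer. J. Math. 106 (1984).

[T] Y. Tian, *Weak (1,1) Schur multipliers and the Hörmander–Mikhlin–Schur theorem*, arXiv:2610.20339.
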